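\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title[Singularity sets of scale invariant lognormal measures]
{Singularity sets of scale invariant lognormal measures without decay of correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Random measures, multiplicative chaos, multifractal formalism,
Hausdorff dimension, Harder--Narasimhan filtration}
\subjclass[2020]{60G57, 60G15, 28A78, 28A80}

\begin{abstract}
This paper determines the multifractal structure of the lognormal measures
generated by scale invariant Gaussian fields on $\R^d$, assuming neither
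isotropy nor decay of correlations. For these statistically self-similar
measures, Kahane's non-degeneracy criterion and the parabolic spectrum fail in
general. We show that the measure is non-degenerate if and only if the spectral
mass of every subspace $V\neq\{0\}$ is less than $2\dim V$, and we find its
finite moments. The multifractal formalism then holds almost surely for all
exponents at once. The spectrum is that of a product of $d$ independent
one-dimensional measures, whose parameters are the Harder--Narasimhan slopes of
the spectral measure. At criticality, we exhibit fields for which the usual
normalization $t^{1/2}$ is replaced by another power, equal to $t^{3/4}$ in the
plane.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with statistically self-similar measures whose rescaled copies
are strongly dependent. The class we study contains the lognormal measure
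attached to every scale invariant Gaussian field on $\R^d$.

Given a positive measure $\mu$ on $\R^d$, multifractal analysis asks for the
Hausdorff dimension of the singularity sets
$$
E_\alpha=\Big\{x:\ \lim_{r\to0}\frac{\log\mu(B(x,r))}{\log r}=\alpha\Big\}.
$$
These sets cannot be observed directly. What can be measured, in a bounded open
set $U$, is the scaling function
\begin{equation}\label{taumu}
\tau_\mu(q)=\lim_{r\to0}\frac{\log S(q,r)}{\log r},\qquad
S(q,r)=r^{-d}\int_U\mu(B(x,r))^q\,dx .
\end{equation}
The multifractal formalism is the assertion that $\dim E_\alpha$ equals
$\tau_\mu^*(\alpha)=\inf_q(\alpha q-\tau_\mu(q))$. For the random measures
introduced by Mandelbrot in turbulence \cite{M1,M2}, two questions come first:
when is the measure non-zero, and which moments does it have?

Barral and Seuret \cite{BS} describe a statistically self-similar measure through
the copies $\mu^I$ that it induces on the $b$-adic cubes $I$. They contrast two
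extreme situations. For random Gibbs measures, the copies of a given generation
coincide. For Mandelbrot cascades they are independent, and the three questions
above are answered in \cite{KP,B}. The theory of Gaussian multiplicative chaos
\cite{K,RoV,RV} treats the stationary measures whose copies are almost
independent. Scale invariance alone does not imply this. A field made of sheets or
filaments is scale invariant, and its correlations do not decay along them. We
answer the three questions for lognormal measures without any such decay.

\subsection*{A class of statistically self-similar measures}

Let $\sigma$ be a finite symmetric Borel measure on $\R^d$, of total mass
$\kappa>0$. We assume that for some $\eta\in(0,1]$,
$$
\textbf{(H1)}\quad\int|\xi|^{\eta}\,\sigma(d\xi)<\infty,\qquad\qquad
\textbf{(H2)}\quad\int|\xi|^{-\eta}\,\sigma(d\xi)<\infty .
$$
These conditions only concern the lengths of the frequencies. Their directions
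are distributed arbitrarily. Put
$$
k(z)=\int\cos(\xi\cdot z)\,\sigma(d\xi),\qquad K_t(z)=\int_0^tk(e^sz)\,ds .
$$
Let $(X_t(x))_{t\ge0,\,x\in\R^d}$ be the continuous centered Gaussian field with
covariance $\E X_s(x)X_t(y)=K_{s\wedge t}(x-y)$, and let $(\F_t)$ be its
filtration. Define
$$
Q_t(x)=\exp\big(X_t(x)-\kappa t/2\big),\qquad \mu_t(dx)=Q_t(x)\,dx .
$$
The martingale $\mu_t$ almost surely converges vaguely to a measure $\mu$, and
$\E\mu$ is at most Lebesgue measure. In particular $\mu(I)=\lim\mu_t(I)$ almost
surely for each cube~$I$. We write $D=[0,1]^d$, $Y_t=\mu_t(D)$ and $Y=\mu(D)$.

Let $\I_n$ be the set of closed dyadic cubes of generation $n$ in $D$, and let
$t_n=n\log2$. For any dyadic cube $I=x_I+2^{-n}D$ of $\R^d$, the field
$$
X^I_s(y)=(X_{t_n+s}-X_{t_n})(x_I+2^{-n}y)
$$
is a copy of $X$ independent of $\F_{t_n}$. Denote by $\mu^I$, $Y^I_s$ and $Y^I$
the objects built from it. Then
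\begin{equation}\label{copy}
\mu(I)=2^{-nd}\int_DQ_{t_n}(x_I+2^{-n}y)\,\mu^I(dy),
\end{equation}
and similarly for subsets of $I$. So $\mu$ is statistically self-similar in the
sense of \cite{BS}.

This is the $\star$-scale invariant construction of Allez, Rhodes and Vargas
\cite{ARV}, whose main results assume that correlations decay at infinity. Without
that assumption it covers all scale invariant fields. Indeed, a Gaussian
generalized field whose law modulo constants is invariant under translations and
dilations has a spectral measure $r^{-1}dr\,\rho(d\theta)$ in polar coordinates,
where $\rho$ is any finite symmetric measure on the sphere \cite{Dob}. For
$\sigma=\rho$, the field $X_t$ is its part with frequencies $1\le r\le e^t$, and
the frequencies $r<1$ only add a smooth field.

\subsection*{Spectral mass of subspaces}

The difference $\int_0^t\cos(e^sa)\,ds-\min(t,\log^+(1/|a|))$ is bounded by an
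absolute constant, and $\log|\xi|$ is $\sigma$-integrable. Hence, uniformly in $t$
and $z$,
\begin{equation}\label{cov}
K_t(z)=\int\min\Big(t,\ \log^+\frac{|\xi|}{|\xi\cdot z|}\Big)\,\sigma(d\xi)+O(1).
\end{equation}
The limiting covariance can thus be infinite along a dense set of directions. If
$\sigma$ charges a subspace $V$, a part of the field is constant along $V^\perp$,
and this part is shared by all the copies $\mu^I$ lined up in that direction.

It turns out that only $d$ numbers matter. Consider the least concave majorant on
$[0,d]$ of the function $j\mapsto\max\{\sigma(V):\dim V=j\}$, $j=0,\dots,d$. Its
successive increments
$$
a_1\ge a_2\ge\dots\ge a_d\ge0
$$
will be called the \emph{slopes} of $\sigma$. Their sum is $\kappa$, and
$a_1=\max_{V\neq\{0\}}\sigma(V)/\dim V$.

\subsection*{The main results in short}

We first recall the classical case (\cite{K,RoV} for the first two assertions,
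\cite{Ber} for the last one).

\medskip
\noindent{\bf Theorem A.} {\em Suppose that the limiting covariance differs from
$\kappa\log^+(1/|z|)$ by a bounded continuous function. Then $\mu\neq0$ if and
only if $\kappa<2d$. In this case, $Y$ has a moment of order $p>1$ if and only if
$p\kappa<2d$, and the singularity spectrum is the non-negative part of the parabola
$d-(d+\kappa/2-\alpha)^2/(2\kappa)$.}
\medskip

For a general $\sigma$, all three assertions may fail. They are replaced by the
next two statements (see Theorems \ref{Tmom} and \ref{Tmf}).

\medskip
\noindent{\bf Theorem B.} {\em The measure $\mu$ is non-zero if and only if
$\sigma(V)<2\dim V$ for every subspace $V\neq\{0\}$, that is, $a_1<2$. In this
case, $Y$ has a moment of order $p\in\R$ if and only if $pa_1<2$.}

\medskip
\noindent{\bf Theorem C.} {\em If $a_1<2$, then almost surely $\mu$ obeys the
multifractal formalism at every exponent. Its scaling function and its spectrum
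are those of the product of $d$ independent one-dimensional lognormal measures
with parameters $a_1,\dots,a_d$.}
\medskip

The measure $\mu$ itself is in general not a product. At the critical value
$a_1=2$, the slopes no longer tell everything. In the classical critical case,
$t^{1/2}Y_t$ converges to a positive limit \cite{AS,DRSV}. This exponent is not
universal in our class (see Theorem \ref{Tcrit} for all $d\ge2$).

\medskip
\noindent{\bf Theorem D.} {\em In the plane there is a measure $\sigma$ with
$a_1=a_2=2$ such that $Y_t=t^{-3/4+o(1)}$ in probability.}
\medskip

The filtration of $\R^d$ that produces the slopes is the analogue of the
Harder--Narasimhan filtration of a vector bundle \cite{HN}. Its closest
probabilistic relative is the chain of subsets found by Bolthausen and Kistler
\cite{BoK} in the nonhierarchical generalized random energy model. That model has
finitely many independent components and no passage to a limit measure. Here
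$\sigma$ may be diffuse, or charge infinitely many subspaces. Conditions indexed by
subspaces or by factors also occur for Brascamp--Lieb inequalities \cite{BCCT},
patterns in fractal percolation \cite{SS} and random sponges \cite{BF}.

Two steps are specific to our setting. The moments are bounded by an induction on
the dimension, which compares $\mu_t$ with its restrictions to hyperplanes. The
sums $\sum_I\mu(I)^q$ are then bounded by mixed norms along the filtration. For the
lower bounds we follow an idea of \cite{BS}: singularity sets only need to renew
themselves in the cubes met by a typical point. This uses independence between
scales, and none between cubes.

Section \ref{general} contains two general propositions. In Section \ref{main} we
construct the filtration, then state and prove Theorems \ref{Tmom}, \ref{Tthick}
and \ref{Tmf}. Theorem \ref{Tthick} describes the thick points of $X$ and requires
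no condition on the slopes. Section \ref{critical} is devoted to the critical
exponent.

\section{General estimates for the moments}\label{general}

In this section we only assume (H1), so $\sigma$ may charge the origin. The letters
$C$ and $c$ denote positive constants that may change from line to line.

\subsection{Comparison and regularity}

For a centered Gaussian variable $Z$, write $\W(Z)=\exp(Z-\E Z^2/2)$. Let $Z$ and
$Z'$ be piecewise continuous centered Gaussian fields on a cube, with covariances
$\Gamma$ and $\Gamma'$, and let $\nu$ be a finite measure. Kahane's inequality
\cite{K,RV} implies that if $\Gamma\le\Gamma'+A$ for a constant $A\ge0$, then
\begin{equation}\label{kahane}
\E\Big(\int\W(Z)\,d\nu\Big)^p\le e^{Ap(p-1)/2}\,\E\Big(\int\W(Z')\,d\nu\Big)^p
\qquad(p\ge1),
\end{equation}
and that the reverse inequality holds for $0<p<1$. We also use, for $p>1$ and
$\bar p=\max(1,p-1)$, the bound
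\begin{equation}\label{nelson}
\Big\|\int(\W(Z)-1)\,d\nu\Big\|_p^2\le
\iint\big(e^{\bar p\,\Gamma(x,y)}-1\big)\,\nu(dx)\nu(dy).
\end{equation}
For $p\le2$ the right-hand side is the variance. For $p>2$, the
Ornstein--Uhlenbeck operator with parameter $\bar p^{-1/2}$ maps
$\W(\bar p^{1/2}Z)$ to $\W(Z)$, and it is a contraction from $L^2$ to $L^p$ by
Nelson's theorem \cite[Chapter 5]{Jan}.

By (H1),
\begin{equation}\label{holder}
|K_t(z)-K_t(z')|\le C(e^t|z-z'|)^\eta .
\end{equation}
For $I\in\I_n$, let $3I$ be the concentric cube of triple side, and set
$$
O_I=\sup\{|X_t(x)-X_{t_n}(x_I)|:\ x\in3I,\ t_n\le t\le t_{n+1}\}.
$$
By \eqref{holder}, the field $(s,y)\mapsto X_{t_n+s}(x_I+2^{-n}y)-X_{t_n}(x_I)$ has
increments of variance at most $C(|s-s'|+|y-y'|^\eta)$ on bounded sets, uniformly
in $n$. The inequalities of Dudley and Borell \cite{Led} give
$\Prob(O_I>\lambda)\le Ce^{-c\lambda^2}$. Hence, almost surely,
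\begin{equation}\label{osc}
\max_{I\in\I_n}O_I\le C\sqrt n\quad\text{for $n$ large enough.}
\end{equation}

\begin{lemma}\label{submult}
For $p\ge1$, $n\ge1$ and $s\ge0$ one has
$\E Y_{t_n+s}^p\le C\,\E Y_{t_n}^p\,\E Y_s^p$. The constant can be chosen to depend
only on $p$, $d$, $\eta$ and an upper bound for $\int|\xi|^\eta d\sigma$.
\end{lemma}

\begin{proof}
The covariance of $X_{t_n+s}$ is $K_{t_n}(x-y)+K_s(2^n(x-y))$. For $x\in I$ and
$y\in I'$ with $I,I'\in\I_n$, the first term is within $C$ of
$K_{t_n}(x_I-x_{I'})$. We apply \eqref{kahane}, and then Minkowski's inequality
conditionally on $\F_{t_n}$:
$$
\E Y_{t_n+s}^p\le C\,\E\Big(\sum_{I\in\I_n}2^{-nd}Q_{t_n}(x_I)Y^I_s\Big)^p
\le C\,\E\Big(\sum_{I\in\I_n}2^{-nd}Q_{t_n}(x_I)\Big)^p\,\E Y_s^p .
$$
By \eqref{kahane} again, the middle expectation on the right is at most
$C\,\E Y_{t_n}^p$.
\end{proof}

\subsection{Growth of the moments: a slicing argument}

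\begin{proposition}\label{Pslice}
Let $p>1$. For a linear subspace $V$ of $\R^d$, set
$$
\lambda(V)=(p-1)\Big(\frac p2\,\sigma(V)-\dim V\Big).
$$
\begin{enumerate}
\item One has $\limsup_{t\to\infty}t^{-1}\log\E Y_t^p\le\sup_V\lambda(V)$, where
$V=\{0\}$ is allowed.
\item If {\rm(H2)} holds and $\sup_{V\ne\{0\}}\lambda(V)<0$, there are $C,c>0$ such
that $\|\mu_{t+1}(B)-\mu_t(B)\|_p\le Ce^{-ct}$ for all $t\ge0$ and all Borel sets
$B\subset D$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (1) by induction on $d$, and obtain (2) on the way. If $d=0$, then $Y_t$ is
lognormal and $\E Y_t^p=e^{\lambda(\{0\})t}$. Let $d\ge1$. An atom of $\sigma$ at the
origin adds to $X$ an independent Brownian motion that does not depend on $x$. This
adds $p(p-1)\sigma(\{0\})/2$ to both sides of (1). So we assume
$\sigma(\{0\})=0$. Put $\Lambda=\sup_{V\neq\{0\}}\lambda(V)$ and fix
$\varepsilon>0$.

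\smallskip
\noindent$\bullet$ {\bf Hyperplanes.} For an orthogonal matrix $O$, let
$$
y_t(O)=\E\Big(\int_{[0,1]^{d-1}}Q_t(O(x,0))\,dx\Big)^p .
$$
The field $x\mapsto X_t(O(x,0))$ is of the same type as $X$, in dimension $d-1$.
Its spectral measure is a projection of $\sigma$, which gives to a subspace
$V'\subset\R^{d-1}$ the mass $\sigma(V)$, where $V=O(V'\times\R)$. Since
$\dim V=\dim V'+1$, the induction hypothesis gives
$\limsup t^{-1}\log y_t(O)\le\Lambda+p-1$. We claim that
\begin{equation}\label{hyper}
y_t(O)\le Ce^{(\Lambda+p-1+\varepsilon)t}\quad\text{for all $t\ge0$ and all $O$.}
\end{equation}
Let $C_0\ge1$ be a constant for which Lemma \ref{submult} holds on all hyperplanes.
Given $O$, choose $n$ such that
$C_0\,y_{t_n}(O)<e^{(\Lambda+p-1+\varepsilon)t_n}$. By continuity, this holds in a
neighborhood of $O$. In this neighborhood, Lemma \ref{submult} gives \eqref{hyper}
at the multiples of $t_n$, hence for all $t$ because $y_t$ is non-decreasing.
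The claim follows since the orthogonal group is compact.

\smallskip
\noindent$\bullet$ {\bf Slabs.} Let $R\ge1$ and $w=Re^{-t}$. For a unit vector
$\theta$, cut $D$ into the slabs $S_j=\{x\in D:jw\le\theta\cdot x<(j+1)w\}$, and put
$$
A_\theta=\Big(\sum_j\mu_t(S_j)^p\Big)^{1/p}.
$$
Each section of a slab by a hyperplane orthogonal to $\theta$ is covered by a
bounded number of unit cubes of that hyperplane. By Minkowski's inequality,
stationarity and \eqref{hyper},
$\E\mu_t(S_j)^p\le Cw^pe^{(\Lambda+p-1+\varepsilon)t}$. At most $C(1+1/w)$ slabs
are non-empty, so
\begin{equation}\label{slab}
\|A_\theta\|_p\le CR\,e^{(\Lambda+\varepsilon)t/p}.
\end{equation}
Moreover,
\begin{equation}\label{pairs}
\mu_t\otimes\mu_t\{(x,y)\in D^2:|\theta\cdot(x-y)|\le w\}
\le3Y_t\max_j\mu_t(S_j)\le3Y_tA_\theta .
\end{equation}

\smallskip
\noindent$\bullet$ {\bf Increments.} An integration by parts gives
$|\int_0^1\cos(e^sa)\,ds|\le\min(1,2/|a|)$. Writing $\theta(\xi)=\xi/|\xi|$, we get
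$$
|K_1(z)|\le\delta_R+\int\mathbf 1_{\{|\theta(\xi)\cdot z|\le R\}}\,\sigma(d\xi),
\qquad
\delta_R=\int\min\Big(1,\frac{2}{R|\xi|}\Big)\sigma(d\xi).
$$
Note that $\delta_R\to0$ as $R\to\infty$. The field $X_{t+1}-X_t$ is independent of
$\F_t$ and has covariance $K_1(e^t(x-y))$, with $|K_1|\le\kappa$. So \eqref{nelson}
and \eqref{pairs} give
$$
\E\big(|\mu_{t+1}(B)-\mu_t(B)|^p\,\big|\,\F_t\big)\le
C\Big(\delta_RY_t^2+Y_t\int A_{\theta(\xi)}\,\sigma(d\xi)\Big)^{p/2}.
$$
We take expectations, and use the inequalities of Cauchy--Schwarz and Minkowski
together with \eqref{slab}. This yields
\begin{equation}\label{incr}
\|\mu_{t+1}(B)-\mu_t(B)\|_p\le C\delta_R^{1/2}\|Y_t\|_p
+C\big(R\,e^{(\Lambda+\varepsilon)t/p}\,\|Y_t\|_p\big)^{1/2},
\end{equation}
where $C$ does not depend on $R$, $t$ or $B$.

Given $\delta>0$, fix $R$ such that $C\delta_R^{1/2}\le\delta$. Then \eqref{incr}
with $B=D$ implies
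$$
\|Y_{t+1}\|_p\le(1+2\delta)\|Y_t\|_p+C_\delta\,e^{(\Lambda+\varepsilon)t/p}.
$$
As $\delta$ and $\varepsilon$ are arbitrary, the growth rate of $\E Y_t^p$ is at
most $\max(0,\Lambda)$. This is (1).

Under the assumptions of (2), we have $\delta_R\le CR^{-\eta}$, and
$\|Y_t\|_p=e^{o(t)}$ by (1). It remains to take $\varepsilon=|\Lambda|/2$ and
$R=e^{|\Lambda|t/(4p)}$ in \eqref{incr}.
\end{proof}

\subsection{Mixed norms}

Let $\mathcal G_0\subset\dots\subset\mathcal G_N$ be $\sigma$-algebras. For
$1\le i\le N$, let the index $I_i$ range over a finite set, and let
$W_i=W_i(I_1,\dots,I_i)$ be positive $\mathcal G_i$-measurable variables.

\begin{proposition}\label{Pmixed}
Let $0<q_1\le\dots\le q_N\le q$, and let $c_1,\dots,c_N$ be constants. Suppose that
$\sum_{I_i}\E(W_i^{q_i}\mid\mathcal G_{i-1})\le c_i^{q_i}$ almost surely, for all
$i$ and all $I_1,\dots,I_{i-1}$. Then
$$
\E\Big(\sum_{I_1,\dots,I_N}(W_1\cdots W_N)^q\Big)^{q_1/q}\le(c_1\cdots c_N)^{q_1}.
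$$
\end{proposition}

\begin{proof}
Put $H_N=1$ and $H_{i-1}=\big(\sum_{I_i}(W_iH_i)^{q_i}\big)^{1/q_i}$, so that $H_i$
depends on $I_1,\dots,I_i$. Since $\ell^p$ norms decrease with $p$, the sum in the
statement is at most $H_0^q$. We show by backward induction that
$\E(H_{i-1}^{q_i}\mid\mathcal G_{i-1})\le(c_i\cdots c_N)^{q_i}$. For $i=N$ this is
the hypothesis. For $i<N$, the induction hypothesis and Jensen's inequality give
$\E(H_i^{q_i}\mid\mathcal G_i)\le(c_{i+1}\cdots c_N)^{q_i}$, because
$q_i\le q_{i+1}$. We multiply by $W_i^{q_i}$, condition on $\mathcal G_{i-1}$ and
sum over $I_i$.
\end{proof}

\section{Main results for scale invariant lognormal measures}\label{main}

From now on both (H1) and (H2) are in force.

\subsection{The filtration}

Set $V_0=\{0\}$. If $V_{i-1}\neq\R^d$, let
$$
b_i=\max_{V\supsetneq V_{i-1}}\frac{\sigma(V)-\sigma(V_{i-1})}{\dim V-\dim V_{i-1}},
$$
and let $V_i$ be a maximizer of largest dimension. The maximum is attained because
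$V\mapsto\sigma(V)$ is upper semicontinuous on each Grassmannian. We obtain a flag
$V_0\subset\dots\subset V_N=\R^d$. One has $b_1>\dots>b_N\ge0$, since
$b_{i+1}\ge b_i$ would make $V_{i+1}$ a larger maximizer at step $i$.

Let $d_i=\dim V_i-\dim V_{i-1}$, and let $\sigma_i$ be the restriction of $\sigma$
to $V_i\setminus V_{i-1}$. Its mass is $\kappa_i=b_id_i$. For every subspace $V$,
\begin{equation}\label{semistable}
\sigma_i(V)\le b_i\big(\dim(V\cap V_i)-\dim(V\cap V_{i-1})\big).
\end{equation}
This follows from the definition of $b_i$, applied to $(V\cap V_i)+V_{i-1}$. The
differences of dimensions in \eqref{semistable} lie in $[0,d_i]$ and add up to
$\dim V$. Hence $\sigma(V)$ is at most the sum of the first $\dim V$ terms of the
list in which each $b_i$ is repeated $d_i$ times, with equality for $V=V_i$. This
list is therefore the sequence of slopes $(a_1,\dots,a_d)$.

We choose orthonormal coordinates $\R^d=\R^{d_1}\times\dots\times\R^{d_N}$ in which
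$V_i$ is the product of the first $i$ factors. We realize $X$ as
$X^1+\dots+X^N$, where the fields $X^i$ are independent and $X^i$ is built from
$\sigma_i$. Then $X^i_t(x)$ only depends on the first $i$ blocks of coordinates of
$x$. We write $\mathcal G_i$ for the $\sigma$-algebra generated by
$X^1,\dots,X^i$.

\subsection{Analyzing measures}

Let $\phi(s)=1+s^2/2$ if $|s|\le\sqrt2$, and $\phi(s)=\sqrt2\,|s|$ otherwise.
Define
\begin{equation}\label{defF}
F(\beta)=\sum_{j=1}^d\phi(\beta\sqrt{a_j}),\qquad
\tau(q)=\Big(d+\frac\kappa2\Big)q-F(q),\qquad
\bar u=\sum_{j=1}^d\sqrt{2a_j}.
\end{equation}
The function $F$ is convex and $C^1$. Put $F^*(u)=\inf_\beta(F(\beta)-\beta u)$,
so that $\tau^*(\alpha)=F^*(d+\kappa/2-\alpha)$. The function $F^*$ is non-negative
on $[-\bar u,\bar u]$, and equals $-\infty$ elsewhere. With the convention
$\sqrt{2/0}=\infty$, set
$$
\gamma_i(\beta)=\mathrm{sgn}(\beta)\min\big(|\beta|,\sqrt{2/b_i}\big).
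$$
A direct computation gives
\begin{equation}\label{param}
F'(\beta)=\sum_i\kappa_i\gamma_i(\beta),\qquad
\Delta(\beta):=F^*(F'(\beta))=d-\frac12\sum_i\kappa_i\gamma_i(\beta)^2 .
\end{equation}
We fix a compact interval $J$ such that $F'(J)=[-\bar u,\bar u]$.

The usual analyzing measure, built from $\beta X$, degenerates as soon as
$\beta^2a_1\ge2$. Instead, we tilt each component separately. For
$\delta\in(0,1)$ and $g_i=(1-\delta)\gamma_i(\beta)$, the field $\sum_ig_iX^i$ is
associated with the measure $\sum_ig_i^2\sigma_i$. By \eqref{semistable},
\begin{equation}\label{tilt}
\sum_ig_i^2\sigma_i(V)\le2(1-\delta)^2\dim V\quad\text{for every subspace $V$.}
\end{equation}
So this field satisfies the criterion of Theorem \ref{Tmom} below.

\subsection{Main results}

\begin{theorem}[{\bf Non-degeneracy and moments}]\label{Tmom}
If $a_1\ge2$, then $\mu=0$ almost surely. If $a_1<2$, then $\mu$ almost surely has
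full support, $\E Y=1$, and for $p\in\R$ one has $\E Y^p<\infty$ if and only if
$p<2/a_1$.
\end{theorem}

\begin{remark}
Take independent one-dimensional fields of parameters $\gamma_l^2$, and evaluate
them at $\theta_l\cdot x$, for finitely many non-zero vectors $\theta_l$. Their sum
gives a non-zero measure if and only if $\sum_{\theta_l\in V}\gamma_l^2<2\dim V$
for all $V\neq\{0\}$. These are strict versions of the subspace inequalities of
\cite{BCCT}. For the forms $x$, $y$ and $x+y$ in the plane, they read
$\max\gamma_l^2<2$ and $\gamma_1^2+\gamma_2^2+\gamma_3^2<4$.
\end{remark}

The set of $u$-thick points is $T_u=\{x:\lim_{t\to\infty}X_t(x)/t=u\}$.

\begin{theorem}[{\bf Thick points and free energy}]\label{Tthick}
With probability one, the following holds. For all $u\in[-\bar u,\bar u]$ and all
non-empty open sets $U$, the set $T_u\cap U$ is non-empty and has dimension
$F^*(u)$. For $|u|>\bar u$, the set $T_u$ is empty. Moreover, for all $\beta\in\R$,
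$$
\lim_{t\to\infty}\frac1t\log\int_De^{\beta X_t(x)}dx=F(\beta)-d,
\qquad\text{and}\qquad \lim_{t\to\infty}\frac1t\max_D(\pm X_t)=\bar u .
$$
\end{theorem}

\begin{theorem}[{\bf Multifractal formalism}]\label{Tmf}
Suppose that $a_1<2$. With probability one, the following holds for all non-empty
bounded open sets $U$.
\begin{enumerate}
\item For all $q\in\R$, the limit \eqref{taumu} exists and equals $\tau(q)$.
\item For all $\alpha$ such that $|d+\kappa/2-\alpha|\le\bar u$, the set
$E_\alpha\cap U$ is non-empty and has dimension $\tau^*(\alpha)$. For the other
values of $\alpha$, the set $E_\alpha$ is empty.
\end{enumerate}
Assertion {\rm(2)} remains true if the limit in the definition of $E_\alpha$ is
replaced by a lower or an upper limit.
\end{theorem}

Theorem C follows, because the product measure in its statement belongs to our
class and has the same slopes as $\mu$.

\begin{remark}
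The second derivative of $\tau$ jumps at the points $\pm\sqrt{2/b_i}$ with $b_i>0$.
So there can be up to $d$ phase transitions on each half-line, and $\tau$
determines the slopes. The parabola of Theorem A is obtained if and only if
$\sigma(V)\le\kappa\dim V/d$ for all $V$. This is the case whenever $\sigma$ charges
no hyperplane, however singular it may be.
\end{remark}

\subsection{Proof of Theorem \ref{Tmom}}

Suppose that $a_1<2$ and $1<p<2/a_1$. For $V\neq\{0\}$ one has
$\lambda(V)\le(p-1)(pa_1/2-1)<0$. By Proposition \ref{Pslice}(2), $Y_t$ converges in
$L^p$, so $\E Y=1$ and $\E Y^p<\infty$. For later use, the same proposition gives
\begin{equation}\label{tail}
\E|\mu(I)-\mu_T(I)|\le Ce^{-cT}\quad\text{for all dyadic cubes $I\subset D$ and all
$T\ge0$.}
\end{equation}
The negative moments are finite by Fatou's lemma and the next lemma, which is
proved in Section \ref{negproof}. In particular all the masses $Y^I$ are positive,
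and $\mu$ has full support by \eqref{copy}.

\begin{lemma}\label{neg}
If $a_1<2$, then $\sup_t\E Y_t^{-s}<\infty$ for every $s>0$.
\end{lemma}

We turn to the converse assertions. Let $z_1$ be the projection of $z$ on $V_1$. For
$\xi\in V_1$ one has $|\xi\cdot z|\le|\xi||z_1|$, so \eqref{cov} gives
$$
K_t(z)\ge\kappa_1\min\big(t,\log^+(1/|z_1|)\big)-C .
$$
Attach independent centered Gaussian variables of variance $\kappa_1\log2$ to the
dyadic cubes of $[0,1]^{d_1}$. For $x\in D$, let $Z_n(x)$ be the sum of those
attached to the cubes of generations $1,\dots,n$ that contain $x_1$. Two points in
the same cube of generation $l$ are at distance at most $\sqrt d\,2^{-l}$. Hence the
covariance of $Z_n$ is at most $K_{t_n}+C$. With $M_n=\int_D\W(Z_n)\,dx$,
inequality \eqref{kahane} and its reverse give
$$
\E M_n^p\le C\,\E Y_{t_n}^p\quad(p>1),\qquad
\E Y_{t_n}^{1/2}\le C\,\E M_n^{1/2}.
$$
Now $M_n$ is the martingale of a Mandelbrot cascade with $b=2^{d_1}$ children. Its
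weight $W$ satisfies $\E W\log W=(a_1/2)\log b$ and $\E W^p=b^{a_1p(p-1)/2}$. By
\cite{KP}, $M_n$ tends to $0$ if $\E W\log W\ge\log b$, and it is unbounded in $L^p$
if $\E W^p\ge b^{p-1}$.

If $a_1\ge2$, it follows that $\E M_n^{1/2}\to0$. Then $Y=0$, and $\mu=0$ by
stationarity. If $a_1<2$ and $p\ge2/a_1$, then
$\E Y^p\ge\sup_t\E Y_t^p=\infty$. \qed

\subsection{Proof of Lemma \ref{neg}}\label{negproof}

We use Talagrand's concentration argument, in the form applied to polymers in
\cite{CH}. The energy bound that it requires is obtained by differentiating a
moment.

Choose $p>1$ and $\gamma_0>1$ such that $p\gamma_0^2a_1<2$. Fix $t$; the constants
below do not depend on it. For $\gamma\in[1,\gamma_0]$ and $f\in C(D)$, let $M(f)$ be
the mass of the measure $e^{f(x)-\gamma^2\kappa t/2}dx$ on $D$. Let $m_f$ be this
measure divided by its mass, and put
$$
\mathcal E(f)=\iint K_t(x-y)\,m_f(dx)\,m_f(dy)\ge0 .
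$$
Set $\psi(\gamma)=\E M(\gamma X_t)^p$. Gaussian integration by parts gives
$$
\psi'(\gamma)=p(p-1)\gamma\,\E\big(M(\gamma X_t)^p\,\mathcal E(\gamma X_t)\big)\ge0 .
$$
Proposition \ref{Pslice}(2), applied to $\gamma_0^2\sigma$, gives
$\psi(\gamma_0)\le C$. By the mean value theorem, there is $\gamma\in[1,\gamma_0]$
such that $\E M^p\le C$ and $\E(M^p\mathcal E)\le C$ at $f=\gamma X_t$. Since
$\E M=1$, the first bound gives $\Prob(M\ge1/2)\ge2c_0$ for some $c_0>0$. By the
second, there is a constant $A$ such that $\gamma X_t$ belongs to
$$
\mathcal A=\{f:\ M(f)\ge1/2,\ \mathcal E(f)\le A^2\}
$$
with probability at least $c_0$.

Let $f\in\mathcal A$, and let $h$ have norm at most $r$ in the Cameron--Martin space
of $\gamma X_t$. Then $|\int h\,dm_f|\le r\gamma\,\mathcal E(f)^{1/2}$, and by Jensen's
inequality
$$
M(f+h)\ge M(f)\exp\Big(\int h\,dm_f\Big)\ge\tfrac12e^{-r\gamma_0A}.
$$
By the Gaussian isoperimetric inequality \cite{Led}, $\gamma X_t$ is of the form
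$f+h$ outside an event of probability $Ce^{-r^2/4}$. So each negative moment of
$M(\gamma X_t)$ is bounded uniformly in $t$. Finally, $\gamma X_t$ has the law of
$X_t+(\gamma^2-1)^{1/2}\widetilde X_t$, with $\widetilde X$ an independent copy of
$X$. In this coupling $Y_t=\E(M\mid X_t)$, and Jensen's inequality concludes. \qed

\subsection{Proof of the upper bounds in Theorems \ref{Tthick} and \ref{Tmf}}

They rest on the following estimates, which also hold for the integer translates
of $D$.

\begin{lemma}\label{sums}
With probability one, for all $q\in\R$,
\begin{equation}\label{sumX}
\limsup_{n\to\infty}\frac1n\log_2\sum_{I\in\I_n}e^{qX_{t_n}(x_I)}\le F(q),
\end{equation}
and, if $a_1<2$,
\begin{equation}\label{summu}
\limsup_{n\to\infty}\frac1n\log_2\sum_{I\in\I_n}\mu(I)^q\le-\tau(q).
\end{equation}
\end{lemma}

\begin{proof}
The left-hand sides are convex in $q$ and the right-hand sides are continuous, so
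it is enough to treat a fixed $q\neq0$. Put $q_i=|\gamma_i(q)|$. Then
$0<q_1\le\dots\le q_N\le|q|$, and
\begin{equation}\label{identity}
\sum_id_i\,\frac{|q|}{q_i}\Big(1+\frac{b_iq_i^2}{2}\Big)=F(q).
\end{equation}
We write a cube $I\in\I_n$ as $I_1\times\dots\times I_N$.

\smallskip
\noindent$\bullet$ {\bf Proof of \eqref{sumX}.} Apply Proposition \ref{Pmixed} with
exponent $|q|$ to the variables $W_i=\exp(\mathrm{sgn}(q)X^i_{t_n}(x_I))$. One can
take $c_i^{q_i}=2^{nd_i(1+b_iq_i^2/2)}$, so that
$(c_1\cdots c_N)^{|q|}=2^{nF(q)}$ by \eqref{identity}. Markov's inequality and the
Borel--Cantelli lemma give \eqref{sumX}.

\smallskip
\noindent$\bullet$ {\bf Proof of \eqref{summu} for $q\le1$.} If $I\in\I_n$ and
$I'\subset3I$ is a dyadic cube of generation $n$, then by \eqref{copy},
\begin{equation}\label{mass}
\big|\log\mu(I')+(d+\kappa/2)t_n-X_{t_n}(x_I)-\log Y^{I'}\big|\le O_I .
\end{equation}
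The variables $Y^I$ are independent of $\F_{t_n}$, and $\E Y^q<\infty$. By Markov's
inequality given $\F_{t_n}$ and the Borel--Cantelli lemma, almost surely for $n$
large,
$$
\sum_Ie^{qX_{t_n}(x_I)}(Y^I)^q\le n^2\sum_Ie^{qX_{t_n}(x_I)} .
$$
We conclude with \eqref{osc}, \eqref{sumX} and \eqref{mass}.

\smallskip
\noindent$\bullet$ {\bf Proof of \eqref{summu} for $q>1$.} Here $\E Y^q$ may be
infinite. Take $T=An$ with $A\ge1$ so large that, by \eqref{tail}, almost surely
\begin{equation}\label{trunc}
\sum_{I\in\I_n}|\mu(I)-\mu_T(I)|\le2^{-n\tau(q)/q}\quad\text{for $n$ large.}
\end{equation}
Set $M_0=1$ and
$$
M_i=\int_{I_1\times\dots\times I_i}\W(X^1_T)\cdots\W(X^i_T)\,dx_1\cdots dx_i,
\qquad W_i=M_i/M_{i-1},
$$
so that $W_1\cdots W_N=\mu_T(I)$. The ratio $W_i$ is an average over
$x'\in I_1\times\dots\times I_{i-1}$ of the integrals
$\int_{I_i}\W(X^i_T(x',y))\,dy$. The weights of this average are
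$\mathcal G_{i-1}$-measurable. The integrals are independent of $\mathcal G_{i-1}$,
and they all have the same law.

The field $y\mapsto X^i_T(x',y)$ is built from the projection $\nu_i$ of $\sigma_i$
on $\R^{d_i}$. This measure satisfies (H1), and $\nu_i(V)\le b_i\dim V$ for every
subspace $V$ of $\R^{d_i}$, by \eqref{semistable}. Since $b_i<2$, we have $q_i>1$ and
$q_ib_i\le2$. Let $Y^{\nu_i}_s$ be the analogue of $Y_s$ for $\nu_i$. By Proposition
\ref{Pslice}(1), $\E(Y^{\nu_i}_s)^{q_i}\le C_\varepsilon e^{\varepsilon s}$ for every
$\varepsilon>0$.

The part of the covariance that comes from times before $t_n$ is at most
$\kappa_it_n$. So Jensen's inequality and \eqref{kahane} give
$$
\E(W_i^{q_i}\mid\mathcal G_{i-1})\le
2^{-nd_iq_i}\,e^{\kappa_it_nq_i(q_i-1)/2}\,\E(Y^{\nu_i}_{T-t_n})^{q_i}.
$$
There are $2^{nd_i}$ cubes $I_i$. Thus Proposition \ref{Pmixed} applies with
$$
\log_2c_i=nd_i\Big(\frac{1+b_iq_i^2/2}{q_i}-1-\frac{b_i}2\Big)+2\varepsilon T+C_\varepsilon ,
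$$
and $(c_1\cdots c_N)^q\le C_\varepsilon2^{-n\tau(q)+2qN\varepsilon An}$ by
\eqref{identity}. As $\varepsilon$ is arbitrary, \eqref{summu} holds almost surely
with $\mu_{An}$ in place of $\mu$. It holds for $\mu$ by \eqref{trunc} and the
triangle inequality in $\ell^q$.
\end{proof}

Suppose that $\alpha$ is a limit point of $\log\mu(B(x,r))/\log r$ as $r\to0$, and
let $\varepsilon>0$. For infinitely many $n$ there is a dyadic cube $I$ of generation
$n$ with $x\in3I$ and $\mu(I)\ge2^{-n(\alpha+\varepsilon)}$. The same is true with
the inequality $\mu(I)\le2^{-n(\alpha-\varepsilon)}$. We use the first family if
$q\ge0$ and the second if $q<0$. By \eqref{summu}, in a bounded region and for $n$
large, this family has at most $2^{n(q\alpha-\tau(q)+(|q|+1)\varepsilon)}$ cubes of
generation $n$. Hence the set of such points $x$ has dimension at most
$\tau^*(\alpha)$, and is empty if $\tau^*(\alpha)<0$. Comparing balls with cubes in
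the same way gives $S(q,r)\le r^{\tau(q)-o(1)}$.

By \eqref{osc} and \eqref{sumX}, the same covering argument gives
$\dim T_u\le F^*(u)$, and $T_u=\emptyset$ for $|u|>\bar u$. These two estimates also
give the upper bound for the free energy. They give the upper bound for the maximum
as well, since $F(\beta)/|\beta|\to\bar u$ as $|\beta|\to\infty$. \qed

\subsection{Proof of the lower bounds in Theorems \ref{Tthick} and \ref{Tmf}}

We first show that points of given thickness appear in each copy with high
probability. Let $\mathcal T_L(\beta,\varepsilon)$ be the set of cubes $I\in\I_L$ on
which $|X_{t_L}-F'(\beta)t_L|\le\varepsilon L$.

\begin{lemma}[{\bf Renewal}]\label{renewal}
For all $\beta\in\R$ and $\varepsilon>0$ there are $C,c>0$ such that
$$
\Prob\big(\#\mathcal T_L(\beta,\varepsilon)<2^{L(\Delta(\beta)-\varepsilon)}\big)
\le Ce^{-cL}\qquad(L\ge1).
$$
\end{lemma}

\begin{proof}
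Let $\delta\in(0,1)$, $t=t_L$, $g_i=(1-\delta)\gamma_i(\beta)$ and
$Z=\sum_ig_iX^i_t$. Put
$$
G=\{x\in D:\ |X^i_t(x)-g_i\kappa_it|\le\delta t\ \text{ for all }i\}.
$$
Under the probability $\W(Z(x))\cdot\Prob$, the variable $X^i_t(x)$ is Gaussian with
mean $g_i\kappa_it$ and variance $\kappa_it$. Therefore
$\E\int_{D\setminus G}\W(Z)\le2Ne^{-\delta^2t/(2\kappa)}$. By \eqref{tilt} and Lemma
\ref{neg}, $\E(\int_D\W(Z))^{-1}\le C$. Let $\delta'=\min(\delta,\delta^2/(4\kappa))$.
Outside an event of probability $Ce^{-\delta't}$ we have
$\int_D\W(Z)\ge2e^{-\delta't}$ and $\int_{D\setminus G}\W(Z)\le e^{-\delta't}$, hence
$\int_G\W(Z)\ge e^{-\delta t}$.

By \eqref{param}, there is $A$, independent of $\delta$, such that on $G$
$$
\W(Z)\le e^{(d-\Delta(\beta)+A\delta)t}\qquad\text{and}\qquad
|X_t-F'(\beta)t|\le A\delta t .
$$
So $G$ meets at least $2^{L(\Delta(\beta)-(A+1)\delta)}$ cubes of $\I_L$. Finally,
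$\max_{I\in\I_L}O_I\le\delta L$ outside an event of probability
$C2^{Ld}e^{-c\delta^2L^2}$. It remains to take $\delta$ small.
\end{proof}

By self-similarity, it is enough to bound from below the dimensions of $T_u\cap D$
and $E_\alpha\cap D$. The same bounds then hold almost surely in every dyadic cube.

\smallskip
\noindent$\bullet$ {\bf Construction.} For $h\ge1$, split $J$ into $2^h$ intervals of
equal length, closed on the left, and let $J_h$ be the set of their left end points.
Put $L_j=\lceil\sqrt j\,\rceil$. By Lemma \ref{renewal}, there are $j_0$ and a
non-decreasing sequence of positive integers $h_j\to\infty$ with the following
property. For $j\ge j_0$ one has $2^{h_j}\le j$, and for $\beta\in J_{h_j}$,
$L=L_j$ and $\varepsilon=1/h_j$, the probability in that lemma is at most $j^{-3}$.
For $\beta\in J$, let $\beta_j\in J_{h_j}$ be the left end point of the interval
containing $\beta$. Set $n_{j_0}=0$ and $n_{j+1}=n_j+L_j$, so that
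$n_j\sim\frac23j^{3/2}$.

Say that $I\in\I_{n_j}$ \emph{renews at $\beta$} if, for the copy $X^I$,
$$
\#\mathcal T_{L_j}(\beta_j,1/h_j)\ge2^{L_j(\Delta(\beta_j)-1/h_j)} .
$$
We define a probability measure $m_\beta$ on the nested sequences of dyadic cubes of
$D$. If $I\in\I_{n_j}$ renews at $\beta$, its mass is shared equally among the
subcubes of generation $n_{j+1}$ that correspond to this set $\mathcal T_{L_j}$.
Otherwise it is shared equally among all its subcubes of generation $n_{j+1}$. The
masses $m_\beta(I)$, $I\in\I_{n_j}$, are $\F_{t_{n_j}}$-measurable. They depend on
$\beta$ only through $\beta_j$, because the partitions of $J$ are nested.

Call $I\in\I_{n_j}$ \emph{bad for $\beta$} if it does not renew at $\beta$. When
$a_1<2$, call it bad also if $|\log Y^{I'}|>j$ for one of the $3^d$ cubes
$I'\subset3I$ of generation $n_j$. Being bad is independent of $\F_{t_{n_j}}$, and by
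Theorem \ref{Tmom} it has probability at most $j^{-3}+Ce^{-j}$. There are at most $j$
values of $\beta_j$. Hence
$$
\E\sum_{j\ge j_0}\ \sup_{\beta\in J}\
\sum_{I\in\I_{n_j}\text{ bad for }\beta}m_\beta(I)
\le\sum_{j\ge j_0}j\,(j^{-3}+Ce^{-j})<\infty .
$$
So, almost surely, for all $\beta\in J$, $m_\beta$-almost every sequence $(I_n)$
contains only finitely many bad cubes.

\smallskip
\noindent$\bullet$ {\bf Dimensions.} Take such a sequence, with all its cubes of
positive mass, and let $x$ be its limit point. For $j$ large,
$$
X_{t_{n_{j+1}}}(x)-X_{t_{n_j}}(x)=(F'(\beta)+o(1))\,t_{L_j},\qquad
m_\beta(I_{n_{j+1}})\le2^{-L_j(\Delta(\beta)-o(1))}m_\beta(I_{n_j}).
$$
By \eqref{osc}, $X_t(x)$ varies by $O(L_j\sqrt{n_{j+1}})=o(n_j)$ between the times
$t_{n_j}$ and $t_{n_{j+1}}$. Thus $x\in T_{F'(\beta)}$.

If $2^{-n_{j+1}}<r\le2^{-n_j}$ and $j$ is large, then
$I_{n_{j+2}}\subset B(x,r)\subset3I_{n_j}$. When $a_1<2$, we apply \eqref{mass} to
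both sides, using $j=o(n_j)$ and $n_{j+2}/n_j\to1$. This shows that $x\in E_\alpha$
with $\alpha=d+\kappa/2-F'(\beta)$.

Finally, $\liminf_n-n^{-1}\log_2m_\beta(I_n)\ge\Delta(\beta)$. By Billingsley's lemma
\cite{Bil}, the non-empty set of these points $x$ has dimension at least
$\Delta(\beta)=F^*(F'(\beta))$. Since $F'(J)=[-\bar u,\bar u]$, all the assertions
on $T_u$ and $E_\alpha$ are proved. The lower bound for the maximum follows from
$T_{\pm\bar u}\cap D\neq\emptyset$.

\smallskip
\noindent$\bullet$ {\bf Scaling functions.} Lemma \ref{renewal}, the Borel--Cantelli
lemma and \eqref{osc} show that, for rational $\beta$, the lower limit of the free
energy is at least $\beta F'(\beta)+\Delta(\beta)-d=F(\beta)-d$. The convergence
extends to all $\beta$ by convexity.

Now let $q\in\R$, $\alpha=\tau'(q)$ and $\varepsilon>0$. By countable stability of
the dimension, there are $r_0>0$ and a non-empty set $E$ with
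$\dim E>\tau^*(\alpha)-\varepsilon$ such that, for $x\in E$ and $r\le r_0$,
$$
B(x,r)\subset U\qquad\text{and}\qquad
r^{\alpha+\varepsilon}\le\mu(B(x,r))\le r^{\alpha-\varepsilon}.
$$
For all small $r$ there are at least $r^{-\tau^*(\alpha)+\varepsilon}$ disjoint balls
$B(x,r/2)$ centered in $E$. For $y$ in such a ball,
$B(x,r/2)\subset B(y,r)\subset B(x,2r)$. Therefore
$$
S(q,r)\ge c\,r^{q\alpha-\tau^*(\alpha)+(|q|+1)\varepsilon}
=c\,r^{\tau(q)+(|q|+1)\varepsilon}.
$$
This completes the proofs of Theorems \ref{Tthick} and \ref{Tmf}. \qed

\section{The normalization exponent in a critical case}\label{critical}

Write $\R^d=\R^{d'}\times\R^{d''}$ with $d',d''\ge1$, and $x=(x',x'')$. Let $k'$ and
$k''$ be smooth, even, positive definite functions on $\R^{d'}$ and $\R^d$
respectively. We assume that they are supported in the unit balls, with
$k'(0)=2d'$ and $k''(0)=2d''$. Take
$$
k(z)=k'(z')+k''(z).
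$$
Then (H1) and (H2) hold with $\eta=1/2$, and all the slopes equal $2$. So the limits
and dimensions in Theorem \ref{Tthick} are those of the isotropic critical field.

\begin{theorem}\label{Tcrit}
For this kernel, $\log Y_t/\log t$ converges in probability to $-\chi$, where
$$
\chi=\frac12+\frac1\pi\arctan\sqrt{d''/d'} .
$$
\end{theorem}

\begin{remark}
For $d'=d''=1$ we get $\chi=3/4$, which is Theorem D. Theorem \ref{Tcrit} only gives
the exponent. We do not construct a renormalized limit measure, and we do not treat
a general $\sigma$ with $a_1=2$.
\end{remark}

Let $S$ and $R$ be independent centered Brownian motions with variances $2d'$ and
$2d''$ per unit time. Put
\begin{equation}\label{defZ}
Z_s=S_s+\max_{u\le s}R_u,\qquad \Pi(t)=\Prob(Z_s<1\text{ for all }s\le t).
\end{equation}
The next lemma uses the harmonic functions of Varadhan and Williams \cite{VW} for
obliquely reflected Brownian motion. Exponents of the same form appear in
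\cite{BK}.

\begin{lemma}\label{persist}
One has $\Pi(t)=t^{-\chi+o(1)}$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $a=\sqrt{2d'}$, $b=\sqrt{2d''}$, $M_s=\max_{u\le s}R_u$ and
$$
\zeta_s=(M_s-R_s)/b+i(1-Z_s)/a .
$$
The process $\zeta$ stays in the first quadrant until the time $T$ at which it hits
the real axis, and $\Pi(t)=\Prob(T>t)$. It is the sum of a planar Brownian motion and
of $(1/b-i/a)M_s$, and $M$ increases only when $\zeta$ is on the imaginary axis. For
$0<\alpha\le2\chi$, let
$$
h_\alpha(\zeta)=\mathrm{Im}\big(e^{i\pi(\chi-\alpha/2)}\zeta^\alpha\big).
$$
On the positive imaginary axis, the derivative of
$e^{i\pi(\chi-\alpha/2)}\zeta^\alpha$ has argument $\pi\chi-\pi/2=\arctan(b/a)$. Its
product with $1/b-i/a$ is therefore real. By It\^o's formula, $h_\alpha(\zeta_s)$ is a
local martingale up to time $T$.

In the closed quadrant, $0\le h_\alpha\le|\zeta|^\alpha$. Moreover $h_{2\chi}$
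vanishes on the real axis, while $h_\alpha\ge c_\alpha|\zeta|^\alpha$ for
$\alpha<2\chi$. Let $T_r$ be the first time at which $|\zeta|=r$. Optional stopping at
$T\wedge T_r$ gives, for $r$ large and $\alpha<2\chi$,
$$
c\,r^{-2\chi}\le\Prob(T_r<T)\le C_\alpha r^{-\alpha}.
$$
The real part of $\zeta$ is a reflected Brownian motion, so
$\Prob(T_r>t)\le Ce^{-ct/r^2}$. Also
$|\zeta_s|\le C(1+\max_{u\le s}|S_u|+\max_{u\le s}|R_u|)$, so
$\Prob(T_r\le t)\le Ce^{-cr^2/t}$ for $r$ large. Finally,
$$
\Prob(T_r<T)-\Prob(T_r\le t)\le\Pi(t)\le\Prob(T_r<T)+\Prob(T_r>t).
$$
We take $r=t^{1/2+\varepsilon}$ on the left and $r=t^{1/2-\varepsilon}$ on the right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tcrit}]
Write $X=G+H$, where $G$ and $H$ are independent and built from $k'$ and $k''$. Put
$S_s(x)=G_s(x)-2d's$ and $R_s(x)=H_s(x)-2d''s$, and define $Z_s(x)$ by \eqref{defZ}.
Under $Q_t(x)\cdot\Prob$, the processes $S(x)$ and $R(x)$ are, up to time $t$, the
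Brownian motions above. For $u\le s$, write $v=v(s,u)=d's+d''u$, so that
$G_s(x)+H_u(x)$ has variance $2v$.

\smallskip
\noindent$\bullet$ {\bf Upper bound.} For integers $0\le u\le s\le t$, cover $D$ by
$Ce^v$ boxes of side $e^{-s}$ in the first $d'$ directions and $e^{-u}$ in the
others. Fix one box, with a corner $x_0$, and let $\Xi_0=G_s(x_0)+H_u(x_0)$. Consider
the field $\Xi=G_{s'}(x)+H_{u'}(x)-\Xi_0$, for $x$ in the box, $s'\in[s,s+1]$ and
$u'\in[u,u+1]$. As for $O_I$, the variable $\sup|\Xi|$ has a uniform Gaussian tail.
By \eqref{holder}, the covariance of $\Xi$ with $\Xi_0$ is bounded. The
Cameron--Martin formula then gives $\E\exp(\Xi_0+\sup\Xi)\le Ce^v$, that is,
$$
\E\exp\sup\big(S_{s'}(x)+R_{u'}(x)\big)\le Ce^{-v}.
$$
We sum over the boxes and over $(s,u)$. With probability at least $1-C/t$, we have
$Z_s(x)<3\log t$ for all $x\in D$ and $s\le t$. By Brownian scaling, the expected
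$\mu_t$-mass of the points of $D$ satisfying this condition is
$\Pi(t/(3\log t)^2)=t^{-\chi+o(1)}$. So $\Prob(Y_t>t^{-\chi+\varepsilon})\to0$ for
every $\varepsilon>0$.

\smallskip
\noindent$\bullet$ {\bf First moment.} Let $\delta\in(0,1/4)$ and $\ell=t^\delta$. Let
$\mathcal A(x)$ be the event that, at the point $x$,
$$
Z_s<1\ \text{ for }s\le\ell,\qquad Z_s\le-\sqrt\ell\ \text{ for }\ell\le s\le t,
\qquad S_\ell+R_\ell\ge-\ell .
$$
Put $\widetilde Y=\int_D\mathbf 1_{\mathcal A(x)}Q_t(x)\,dx\le Y_t$. If $Z'$ is built
as in \eqref{defZ} from the increments of $S$ and $R$ after time $\ell$, then
\begin{equation}\label{restart}
S_\ell+R_\ell+Z'_s\le Z_{\ell+s}\le Z_\ell+Z'_s .
\end{equation}
Under $Q_t(x)\cdot\Prob$, the reflection principle shows that with probability at
least $c/\ell$, both $S$ and $R$ stay below $1/2$ up to time $\ell$, and
$S_\ell\le-\sqrt\ell-2$. The event $S_\ell+R_\ell<-\ell$ has probability at most
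$e^{-c\ell}$. By \eqref{restart}, for $t$ large,
$$
\E\widetilde Y\ge c\,\Pi(t)/\ell=t^{-\chi-\delta+o(1)}.
$$

\smallskip
\noindent$\bullet$ {\bf Second moment.} For $x,y\in D$, let
$$
s=\min\big(t,\log^+(1/|x'-y'|)\big),\qquad u=\min\big(t,\log^+(1/|x-y|)\big)\le s .
$$
Consider the increments of $G(y)$ on $[s,t]$ and of $H(y)$ on $[u,t]$. Because of the
supports of $k'$ and $k''$, they are independent of the processes at $x$. Let $Q^+$
be $\W$ of their sum. Then
$$
Q_t(y)=e^{S_s(y)+R_u(y)+v}\,Q^+\le e^{Z_s(y)+v}\,Q^+ .
$$
If $s>\ell$, it follows that
$\E\big(Q_t(x)Q_t(y)\mathbf 1_{\mathcal A(x)\cap\mathcal A(y)}\big)\le e^{v-\sqrt\ell}$.
If $s\le\ell$, we use that $\mathcal A(x)\cap\mathcal A(y)$ and \eqref{restart} force
$Z'(x)$ and $Z'(y)$ to stay below $\ell$ on $[0,t-\ell]$. By independence, the same
expectation is then at most $e^{v+1}\,\Pi((t-\ell)/\ell^2)^2$.

The pairs $(x,y)$ for which $s$ and $u$ have given integer parts form a set of
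measure at most $Ce^{-v}$. Since $\chi<1$, we get
$$
\E\widetilde Y^2\le Ct^2e^{-\sqrt\ell}+C\ell^2\,\Pi\big((t-\ell)/\ell^2\big)^2
\le t^{-2\chi+6\delta+o(1)} .
$$
By the Paley--Zygmund inequality, $\Prob(Y_t\ge t^{-\chi-2\delta})\ge t^{-9\delta}$
for $t$ large.

\smallskip
\noindent$\bullet$ {\bf Conclusion.} Let $n=\lceil10\delta\log_2t\rceil$, and take
every second cube of $\I_n$ along the diagonal of $D$. The projections of these
$2^{n-1}$ cubes on $\R^{d'}$ are at distance at least $2^{-n}$ from each other, so
the corresponding variables $Y^I_{t-t_n}$ are independent. With probability tending
to $1$, one of them is at least $t^{-\chi-2\delta}$. By Theorem \ref{Tthick}, there is
a constant $A$ such that $\min_DQ_{t_n}\ge2^{-An}$ with probability tending to $1$. On
both events,
$$
Y_t\ge2^{-(A+d)n}\,t^{-\chi-2\delta}\ge c\,t^{-\chi-(10A+10d+2)\delta}.
$$
As $\delta$ is arbitrary, the theorem follows.
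\end{proof}

\end{document}
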